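# An entropy law for rejuvenation in the Random Energy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size dependence of the temperature susceptibilities of the Random Energy Model, which were known only for an infinite system in its frozen phase. For any log-concave energy distribution, we reduce them to one-dimensional integrals, with an error that is small whenever the Boltzmann measure is spread over many states. From the vicinity of $T_c$ up to a second temperature $T_*$, the free-energy susceptibility is an explicit amplitude times the square of the entropy. The two-temperature correlation is then a universal function of the free-energy difference. For $2^N$ Gaussian energies, the susceptibility is of order $1$, $N$, $N^2$, $N^{3/2}$ and $N$ below $T_c$, at $T_c$, between $T_c$ and $T_*=\sqrt3\,T_c$, at $T_*$ and above $T_*$. All amplitudes and both crossover functions are computed.

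&nbsp;

When an aged spin-glass is cooled by a small amount, its relaxation starts afresh [1]. This 'rejuvenation' is often attributed to temperature chaos, the loss of correlation between equilibrium states at nearby temperatures [2]. Fisher and Huse measured this loss through the correlation of the free-energy fluctuations at two temperatures [3]. The Random Energy Model (REM) [4] is the simplest glass in which this correlation can be computed. Sales and Bouchaud [5] showed that the model responds strongly to temperature changes, although its two-temperature overlap stays finite. They defined a susceptibility $\kappa_F$ for the free energy and another, $\kappa_O$, for a generic observable, and found that both diverge as $T$ increases to $T_c$.

The frozen phase has since been studied in detail. Derrida and Mottishaw obtained the two-temperature overlaps [6]. Bonnefont, Pain and Zindy [7] found a closed form for $\kappa_F$, which diverges as $(1-T/T_c)^{-2}$, whereas [5] reports the power $-3$. All these results take the infinite-size limit at fixed $T<T_c$. They do not say how the divergence is cut off, or what happens beyond it. For $T\ge T_c$, the limit laws of the partition function are known [8,9], but they describe typical samples, while the covariances that define $\kappa_F$ turn out to be dominated by rare ones. The effect of rare deep states on the mean free energy, and the special role of $\sqrt3\,T_c$ there, go back to Derrida [4] (see also [10]). It is also known that the entropy of the Gaussian model at $T_c$ grows as $\sqrt N$ [11,12].

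In this paper we follow both susceptibilities through the transition in a finite system. The main result is the entropy law (15). Near $T_c$, on either side and for every large size, it reads $\kappa_F\sim(3/2\pi^2-1/8)\,\overline S^{\,2}$, where $\overline S$ is the mean entropy. The divergence found in [7] is a limiting case of this law. We also obtain the whole correlation function, Eq. (17), and the behaviour at all temperatures of the Gaussian and exponential models (Table 1). The derivations are rigorous.

We take $M$ independent energies $\epsilon_i$ with a common log-concave density, which may depend on $M$. Let $Z=\sum_ie^{-\beta\epsilon_i}$ with $\beta=1/T$, and let $w_i$ be the Boltzmann weights. We write $F=-T\log Z$, $S=-\sum_iw_i\log w_i$ and $Y=\sum_iw_i^2$. An overline denotes the disorder average.

Let $C_F(T_1,T_2)$ be the correlation coefficient of $\log Z(T_1)$ and $\log Z(T_2)$. As in [5], $\kappa_F$ is defined by $C_F=1-\kappa_F\varepsilon^2+o(\varepsilon^2)$ for a relative temperature shift $\varepsilon$. Since $1-C_F$ is half the squared distance between the two standardized variables,

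$$\kappa_F=\frac12\,\min_b\frac{\operatorname{Var}(\beta\partial_\beta\log Z-b\log Z)}{\operatorname{Var}\log Z}.\tag{1}$$

The second susceptibility is

$$\kappa_O=\overline{\sum_i(\beta\partial_\beta w_i)^2}.\tag{2}$$

By exchangeability, a fixed observable with $\sum_i\mathcal O_i=0$ has a thermal average whose mean squared change is $\kappa_O\varepsilon^2\sum_i\mathcal O_i^2/(M-1)$, to leading order in $\varepsilon$.

It is convenient to measure energies from a 'Fermi level' $\epsilon_F$. Set

$$f(u)=\frac1{1+e^{-u}},\qquad L(u)=\log(1+e^u),\qquad u_i=\frac{\epsilon_F-\epsilon_i}{T},$$

and let $\rho$ be $M$ times the density of $u_i$. We fix $\epsilon_F$ by the first of the following relations. The other two define $y$ and $s$:

$$\int\rho f=1,\qquad y=\int\rho f^2,\qquad s=-\int\rho f\log f.\tag{3}$$

We put $g(u)=(u+s)f(u)$ and $\|\phi\|^2=\int\rho\phi^2$. From now on $Z=\sum_ie^{u_i}$, $\ell=\log Z$ and $H=\sum_iw_iu_i=\ell-S$. The variables $\ell$ and $H$ differ from the two in (1) only by a non-random constant.

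Our first task is to show that, when $y$ is small, $\ell$ and $H$ fluctuate like the sums of independent terms $\sum_iL(u_i)$ and $\sum_ig(u_i)$. In this part $y$ is below an absolute constant, and $C$ denotes absolute constants. The Cauchy–Schwarz inequality gives $1/M\le y$. We shall use Prékopa's theorem [13], which states that integrating a log-concave function over some of its variables leaves it log-concave.

We begin with the states above the Fermi level in the variable $u$. The function $\mathcal N(u)=\int_u^\infty\rho$ is log-concave and $\mathcal N(0)\le4y$. If $\mathcal N(0)>0$, then $\mathcal N(u)\le4y\,e^{-\alpha u}$ for all $u$, with some $\alpha\ge0$. The case $\alpha\le1/2$ would give $1=\int\mathcal Nf'\le Cy$, which is false for small $y$. Therefore

$$\mathcal N(u)\le4y\,e^{-u/2}\qquad(u\ge0),\tag{4}$$

and any fixed polynomial integrated against $\rho$ over $u>0$ is $O(y)$.

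Next we have

$$s\ge\log(1/y),\qquad\|uf\|^2\le Cys^2.\tag{5}$$

The first bound is Jensen's inequality for the probability density $\rho f$. For the second, split the integral at $0$ and at $-\log(1/y)$. Below the latter point $u^2f\le y\log^2(1/y)$, between the two points $u^2\le\log^2(1/y)$, and above $0$ one uses (4).

For $u\le0$ we have $f\le L\le e^u\le2f$ and $e^u-f\le2f^2$. Together with $\log f=u-L$, these inequalities give

$$y\le\|L\|^2\le Cy,\qquad\|g\|^2\le Cys^2,\qquad\int\rho L=1+O(y),\qquad\int\rho g=\int\rho fL=O(y).\tag{6}$$

Now let a star refer either to the full system or to the system with one state removed, and define

$$D=|\ell_*|+|H_*+s|/s,\qquad W=\max(1,1/Z_*).$$

Let $Z^\circ=\sum e^{u_i}$ and $U=\sum|u_i|e^{u_i}$, with both sums restricted to the states of the starred system that have $u_i\le0$. By (4), (5) and the inequalities preceding (6),

$$\overline{Z^\circ}=1+O(y),\qquad\operatorname{Var}Z^\circ\le4y,\qquad\overline U=s\,(1+O(y)),\qquad\operatorname{Var}U\le Cys^2.$$

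With probability at least $1-4y$ no $u_i$ is positive, and then $Z_*=Z^\circ$ and $H_*=-U/Z^\circ$. If also $|Z^\circ-1|\le1/2$, then $D\le C(|Z^\circ-1|+|U/s-1|)$. Chebyshev's inequality now gives

$$\overline{\min(D,1)^2}\le Cy.\tag{7}$$

To control the remaining samples, we bound moments of a fixed order $k\le16$. One always has

$$\ell_*\le\sum_iL(u_i),\qquad-U/Z_*\le H_*\le\ell_*.$$

Both $\sum_iL(u_i)$ and $U/s$ are sums of independent non-negative terms $\phi(u_i)$ with $\int\rho\phi^j\le C$ for $1\le j\le k$. Expanding the $k$-th power shows that their moments are bounded.

For the negative moments of $Z_*$, consider

$$\Lambda(t)=-\log\overline{\exp(-e^tZ_*)}.$$

This is a positive multiple of $-\log\overline{\exp(-e^{t+u})}$, so it is convex by Prékopa's theorem. By (7), $\Lambda(t)\to e^t$ as $y\to0$. There is thus a fixed $t_0$ such that $\Lambda(t_0)-\Lambda(t_0-1)\ge k+1$ for all small $y$. Convexity gives $\Lambda(t)\ge(k+1)(t-t_0)$ for $t\ge t_0$, and $\Lambda\ge0$ everywhere. Hence

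$$\overline{Z_*^{-k}}=\frac1{\Gamma(k)}\int e^{kt-\Lambda(t)}\,dt\le C.$$

It follows that $\overline{W^4}$ and $\overline{D^8}$ are bounded. Separating $D\le1$ from $D>1$ and using (7), we get $\overline{D^4}\le Cy^{1/2}$, so that

$$\overline{W^2D^2}\le Cy^{1/4}.\tag{8}$$

We can now put the removed state back. Its variable $u$ is independent of the starred quantities, and the following identities are exact:

$$\ell-\ell_*=L(u-\ell_*),\qquad w=f(u-\ell_*),$$

$$H-H_*=f(u-\ell_*)(u-H_*),\qquad\beta\partial_\beta w=f'(u-\ell_*)(u-H_*).\tag{9}$$

Each of the functions $\phi=L,f,f'$ satisfies $|\phi'|\le f$. Moreover $f(u+t)\le f(u)\max(1,e^t)$. Therefore

$$|\phi(u-\ell_*)-\phi(u)|\le WDf(u),$$

and, for $\phi=f,f'$,

$$|\phi(u-\ell_*)(u-H_*)-\phi(u)(u+s)|\le WD\,(s+|u|)f(u).$$

The Efron–Stein inequality [14] states that $\operatorname{Var}G\le\sum_i\overline{(G-G_i)^2}$, where $G$ is a function of independent variables and $G_i$ is any function that does not depend on the $i$-th one. We apply it to $\ell-\sum_jL(u_j)$ and to $H-\sum_jg(u_j)$, taking for $G_i$ the same expression with state $i$ removed. By (5), (8) and (9),

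$$\operatorname{Var}\Big(\ell-\sum_iL(u_i)\Big)\le Cy^{5/4},\qquad\operatorname{Var}\Big(H-\sum_ig(u_i)\Big)\le Cs^2y^{5/4}.\tag{10}$$

The same pointwise bounds, together with (8) and the triangle inequality in $L^2$, give

$$\overline S=s\,(1+O(y^{1/8})),\qquad\overline F=\epsilon_F+O(Ty^{1/8}),\qquad\overline Y=y\,(1+O(y^{1/8})),$$

$$\sqrt{\kappa_O}=\|(u+s)f'\|+O(sy^{5/8}).\tag{11}$$

In the Hilbert space of centred random variables, $\sqrt{2\kappa_F}$ is the distance from $H$ to the line spanned by $\ell$, divided by the norm of $\ell$. This ratio is a Lipschitz function of the two vectors, as long as the norm of the first is bounded above and that of the second is bounded below. We apply this to $H/(s\sqrt y)$ and $\ell/\sqrt y$.

By (6), $\operatorname{Var}\sum_iL(u_i)\ge y-(1+Cy)/M$. This is of order $y$ if $My\ge1+\theta$ for a fixed $\theta>0$ and $y$ is small enough. Under that condition, and with a constant depending only on $\theta$,

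$$\sqrt{\kappa_F}=\sqrt K+O(sy^{1/8}),\qquad K=\frac12\min_b\frac{\operatorname{Var}[g(u)-bL(u)]}{\operatorname{Var}L(u)}.\tag{12}$$

By (6) again, centring changes $L$ and $g$ by $O(M^{-1/2})$ in the norm $\|\cdot\|$. So we also have

$$\sqrt{\kappa_F}=\sqrt{K_0}+O\!\left(sy^{1/8}+\frac s{\sqrt{My}}\right),\qquad K_0=\frac12\min_b\frac{\|g-bL\|^2}{\|L\|^2}.\tag{13}$$

Equations (10)–(13) hold at finite size for every log-concave distribution.

To evaluate them, let $M\to\infty$, with $T$ allowed to depend on $M$. Suppose that the density of states is locally exponential at the Fermi level:

$$\rho(u)/\rho(0)\to e^{-au}\qquad\text{for every }u.\tag{14}$$

Log-concavity makes this convergence locally uniform. It also gives $\rho(u)\le\rho(0)e^{-a'u}$ for all $u$, with $a'\to a$, which justifies each use of dominated convergence below.

Consider first $1\le a<2$. Fatou's lemma gives $1/\rho(0)=\int f\rho/\rho(0)\to\infty$, while $y/\rho(0)$ has a finite positive limit. Hence $y\to0$ and $s\to\infty$.

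We also have $My\to\infty$. Indeed, for fixed $x>0$ the integral of $\rho f$ over $u>-x$ is at most $y/f(-x)\to0$. Cauchy–Schwarz then gives $1-o(1)\le M\int_{-\infty}^{-x}\rho f^2$, and the last integral is an arbitrarily small fraction of $y$ when $x$ is large.

The error in (13) is thus $o(s)$, and $g/s$ may be replaced by $f$. Write $I_{\phi\chi}=\int e^{-au}\phi\chi\,du$. Taking $f$ as the integration variable, and integrating by parts for the last identity, we find

$$I_{ff}=\Gamma(a)\Gamma(2-a),\qquad I_{f'f'}=\frac{a(a+1)}6I_{ff},\qquad I_{Lf}=\frac{\psi(a)+\gamma}{a-1}I_{ff},\qquad I_{LL}=\frac2aI_{Lf}.$$

Here $\psi$ is the digamma function and $\gamma$ is Euler's constant. The third identity comes from differentiating the Beta function $B(1-a,b)$ at $b=a$ for $a<1$, and extends analytically to $a<2$. Since $2K_0/s^2\to I_{ff}/I_{LL}-(I_{Lf}/I_{LL})^2$, we obtain the **entropy law**

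$$\boxed{\;\kappa_F\sim A(a)\,\overline S^{\,2},\qquad A(a)=\frac{a(a-1)}{4(\psi(a)+\gamma)}-\frac{a^2}8\;}\tag{15}$$

for $1\le a<2$. The amplitude is positive by Cauchy–Schwarz. Its value at $a=1$ is $A(1)=3/2\pi^2-1/8$, and it vanishes as $a\to2$. From (11) we get in the same way

$$\kappa_O\sim\frac{a(a+1)}6\,\overline Y\;\overline S^{\,2}.\tag{16}$$

The reduction (10) also gives the correlation beyond order $\varepsilon^2$. Take $T_1\le T_2$ with a bounded ratio, both satisfying (14) with an exponent in $[1,2)$, and let $a$ be the exponent at $T_1$. Suppose that

$$\frac{\overline F(T_1)-\overline F(T_2)}{T_1}\to\tau\in[0,\infty].$$

Use the variable $u$ of $T_1$. By (11), the one-state function of $T_2$ is $L_2(u)=L\big((u-\tau')T_1/T_2\big)$, with $\tau'\to\tau$. By (6) and (10), $C_F$ equals the cosine of the angle between $L$ and $L_2$, up to $o(1)$.

If $\tau=\infty$, the normalized densities $\rho L^2$ and $\rho L_2^2$ are concentrated within a distance of order one from $0$ and from $\tau'$ respectively. Hence $C_F\to0$.

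If $\tau<\infty$, we use $\overline F(T_1)-\overline F(T_2)\ge(T_2-T_1)\,\overline S(T_1)$ and $\overline S\to\infty$ to see that $T_2/T_1\to1$. Dominated convergence then yields

$$\boxed{\;C_F(T_1,T_2)\to\Psi_a(\tau)=\frac{e^{a\tau/2}}{I_{LL}}\int e^{-au}L(u)L(u-\tau)\,du.\;}\tag{17}$$

The fluctuations thus decorrelate when the mean free energy has moved by an amount of order $T$. For $a=1$, an integration by parts gives a dilogarithm:

$$\Psi_1(\tau)=\frac3{\pi^2}\left[e^{\tau/2}\Phi(e^{-\tau})+e^{-\tau/2}\Phi(e^{\tau})\right],\qquad\Phi(x)=\int_0^x\frac{\log t}{t-1}\,dt.\tag{18}$$

As a check on (15), one finds $\Psi_1(\tau)=1-A(1)\tau^2+\dots$

The case $0<a<1$ of (14) is the frozen phase. Here $\rho(0)\to\rho_0=\sin(\pi a)/\pi$, and the points $u_i$ converge to a Poisson process of intensity $\rho_0e^{-au}$. This is the infinite model at $\mu=T/T_c=a$. The bound following (14) makes the contribution of very negative $u_i$ uniformly small. So $\ell$, $H$ and $\sum_i(\beta\partial_\beta w_i)^2=\sum_iw_i^2(u_i-H)^2$ converge jointly in law.

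The moment bounds proved after (7) still apply, now with $\Lambda(t)\to\text{const}\cdot e^{at}$. Also $\sum_iw_i^2(u_i-H)^2\le2S^2+2$. Both susceptibilities therefore converge to their values in the Poisson model. For the free energy, that value is the one computed in [7], which in our convention reads

$$\kappa_F=\frac{3\mu^2\,\psi'(1-\mu)}{\pi^2(1+\mu)}-\frac{\mu^2}{2(1-\mu^2)^2}.\tag{19}$$

The limit of $\kappa_O$, for which [5] gives only a plot and two limiting forms, has a short expression too. We use the integral representation standard in this model [4,6]. Start from

$$\kappa_O=\overline{Z^{-4}\sum_ie^{2u_i}\Big(\sum_{j\ne i}(u_i-u_j)e^{u_j}\Big)^2},$$

insert $Z^{-4}=\frac16\int t^3e^{-tZ}dt$, and shift all $u_i$ by $\log t$. With $\nu=\rho_0\Gamma(1-\mu)t^\mu$, the factor $e^{-tZ}$ has mean $e^{-\nu/\mu}$ and tilts the intensity into $\nu e^{-\mu u-e^u}/\Gamma(1-\mu)$.

Multiplied by $e^{2u}$, this intensity has mass $\nu(1-\mu)$, mean $\psi(2-\mu)$ and variance $V=\psi'(2-\mu)$. Multiplied by $e^u$, it has mass $\nu$ and mean $\psi(2-\mu)-1/(1-\mu)$. The Poisson moment formulas then give

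$$\kappa_O=\frac{1-\mu}{6\mu}\int_0^\infty e^{-\nu/\mu}\left[2\nu(1-\mu)V+\nu^2\Big(V+\frac1{(1-\mu)^2}\Big)\right]d\nu=\frac\mu3\big[(1-\mu)\psi'(1-\mu)-1\big].\tag{20}$$

This reproduces the divergence $1/[3(1-\mu)]$ of [5]. Its slope at $\mu=0$ is $(\pi^2-6)/18$, which is smaller by one than the value quoted there.

We now apply these results to the two standard models, in units where $T_c=1$. Put $n=\log M$, and let $T\to T_\infty\in(0,\infty)$. In Derrida's model the energies are centred Gaussian variables of variance $2n$, so that

$$\rho(u)=\rho(0)\,e^{-a_Mu-u^2/2\sigma^2},\qquad\sigma=\frac{\sqrt{2n}}T,\qquad a_M=-\frac{T\epsilon_F}{2n},\qquad\rho(0)=\frac{e^{n-\epsilon_F^2/4n}}{\sigma\sqrt{2\pi}}.$$

In the exponential model of [5], $-\epsilon_i$ is exponential with mean one. Then $\rho(u)=TMe^{-T(u+R)}$ for $u\ge-R$, where $R=-\epsilon_F/T$.

Since $f$ is within a factor two of $\min(1,e^u)$, Laplace's method solves $\int\rho f=1$ to leading order. In the Gaussian model $-\epsilon_F/n$ tends to $2$ if $T_\infty\le1$, and to $T_\infty+1/T_\infty$ otherwise. In the exponential model it tends to $\max(1,T_\infty)$. Thus (14) always holds, with $a=T_\infty$, except in the Gaussian model above $T_c$, where $a=(1+T_\infty^2)/2$. The value $a=2$ is reached at $T_*=\sqrt3$ in the Gaussian model and at $T_*=2$ in the exponential one.

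Take first $T_\infty=1$, so that $a=1$. Define

$$\lambda=\sqrt{2n},\quad m(v)=\int_0^\infty e^{-vt-t^2/2}dt\quad\text{(Gaussian)},$$

$$\lambda=n,\quad m(v)=\int_0^1e^{-vt}dt\quad\text{(exponential)},$$

and set $\eta=-m'/m$ and $v=\lambda(1-T)$.

Replacing $f$ by $e^u\mathbf 1_{u<0}$ and $-f\log f$ by $|u|e^u\mathbf 1_{u<0}$ in (3) costs only $O(\rho(0))=o(1)$. This gives

$$\rho(0)\,\lambda'\,m(v')\to1,\qquad s\sim\lambda'\eta(v').$$

Here $(\lambda',v')$ is $(\sigma,(1-a_M)\sigma)$ in the Gaussian model and $(R,(1-T)R)$ in the exponential one.

In both models $\lambda'\sim\lambda$ and $v'-v=o(1+|v|)$. This is immediate in the exponential case. In the Gaussian case, write $-\epsilon_F=2n+\xi\sqrt{2n}$, so that $v'=v/T-\xi$. The normalization becomes

$$\xi\sqrt{2n}+\xi^2/2=\log\big(m(v')/\sqrt{2\pi}\big)+o(1)=O(1+v'^2).$$

As $\xi$ and $v'$ are $o(\sqrt n)$, we get $\xi=o(1+|v'|)$, as required.

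The function $\eta$ is positive and continuous, and is asymptotic to a power of $|v|$ at both ends. So $\eta(v')\sim\eta(v)$, and for *every* sequence $T\to T_c$,

$$\kappa_F\sim\Big(\frac3{2\pi^2}-\frac18\Big)\lambda^2\,\eta(v)^2.\tag{21}$$

For $v\to+\infty$ we have $\eta\sim1/v$, and (21) becomes $A(1)/(1-T)^2$. This confirms the exponent and amplitude of [7] by an independent route, and shows that they hold exactly as long as $1/\lambda\ll1-T\ll1$.

Inside the window, where $v$ is bounded, we have $y\sim\rho(0)$. Equations (16) and (17), with $\partial_T\overline F=-\overline S$, then give

$$\kappa_O\sim\frac{\lambda\,\eta(v)^2}{3\,m(v)},\qquad C_F(T_1,T_2)=\Psi_1\Big(\log\frac{m(v_2)}{m(v_1)}\Big)+o(1).\tag{22}$$

At $T_c$ itself, $\kappa_O\sim4\sqrt n/(3\pi^{3/2})$ in the Gaussian model and $\kappa_O\sim n/12$ in the exponential one.

Now let $T_\infty>1$. For a small $\delta>0$, the leading-order value of $\epsilon_F$ gives $\int\rho e^{(1+\delta)u}\le M^{-c}$ for some $c>0$. Both $f^2$ and $e^u-f$ are at most $e^{(1+\delta)u}$. Hence

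$$y\le M^{-c},\qquad\int\rho e^u=1+O(M^{-c}).$$

In the Gaussian model this yields $a_M=(1+T^2)/2+O(M^{-c})$ and $s\sim\overline U\sim n(1-T^{-2})$. In the exponential model it yields $e^R\sim MT/(T-1)$ and $s\sim n$. For $T_\infty<T_*$, these values are simply inserted in (15).

At $a=2$ the amplitude $A$ vanishes, and we return to (13). In this calculation norms and scalar products are taken with the weight $\rho/\rho(0)$. Put $r=e^u\mathbf 1_{u<0}$ and $Q=\|r\|^2$, which tends to infinity. Let $\bar u$ and $\Delta^2$ be the mean and variance of the probability density proportional to $\rho r^2$.

The function $q=(u-\bar u)r$ is orthogonal to $r$, and $\|q\|^2=Q\Delta^2$. Restricting this integral to $[-x,0]$ gives

$$\|q\|^2\ge(1-o(1))\max(x\bar u^2/4,\;x^3/12)$$

for every fixed $x$. So $1+|\bar u|=o(\|q\|)$.

The functions $f-r$, $L-r$ and $d=L-f$ are $O(e^{2u})$ for $u<0$ and $O(1+u)$ for $u>0$. Even after multiplication by $1+|u|$, they have bounded norms and bounded scalar products with $r$. Since $d'=f^2$, an integration by parts gives

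$$\|d\|^2\to J=\int e^{-2u}d^2\,du=\int(1-f)^2(L-f)\,du=\frac{\pi^2-9}6.$$

Now

$$g-(s+\bar u)L=q-sd+\big[(u-\bar u)(f-r)-\bar u\,d\big],$$

and the bracket has norm $O(1+|\bar u|)$. Moreover $\langle q,d\rangle=O(1+|\bar u|)$, so $\|q-sd\|^2\sim Q\Delta^2+Js^2$. Finally, $\langle q-sd,L\rangle=O(s+|\bar u|)$ while $\|L\|^2\sim Q\to\infty$, so the projection on $L$ is negligible. We conclude that

$$K_0\sim\frac12\Big(\Delta^2+\frac{Js^2}Q\Big).\tag{23}$$

In the Gaussian model, $M\int\rho e^{2u}\sim e^{\sigma^2}$. For $T_\infty\ge\sqrt3$, a fraction $e^{-o(n)}$ of this integral comes from $u<0$. So $My$ grows as a power of $M$, and the error in (13) is negligible.

For $T\to\sqrt3$ one has $Q\sim\sigma\,m(v_*)$, with $v_*=(3-T^2)\sqrt{n/2}\,/T$. Also $\Delta^2\le\sigma^2$. The first term of (23) therefore matters only when $v_*\to-\infty$, and in that case $\Delta^2\sim\sigma^2$. For every sequence $T\to\sqrt3$ we thus obtain

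$$\kappa_F\sim\frac n3+\frac{\pi^2-9}{12}\,\frac{(2n/3)^{3/2}}{m(v_*)}.\tag{24}$$

In the exponential model at $T=2$, the density $\rho r^2$ is uniform on $[-R,0]$. Then $Q=R$, $\Delta^2=R^2/12$, and $My$ is of order $n$. Equations (13) and (23) give $\kappa_F\sim n^2/24$.

It remains to treat $T_\infty>T_*$. The density $\rho e^{2u}$ is then concentrated at negative $u$ of order $n$, with at least exponential tails. Both $f/e^u$ and $L/e^u$ differ from one by at most $\min(1,e^u)$. We may therefore replace $f$ and $L$ by $e^u$ in (12) and (13), with errors that are negative powers of $M$.

In the Gaussian model, $2K_0$ becomes the variance $\sigma^2$ of the profile $\rho e^{2u}$. In the exponential model, $My\to(1-\beta)^2/(1-2\beta)>1$, so (12) applies. There $K$ becomes the susceptibility of a single Boltzmann factor. Its two-temperature correlation coefficient is $\sqrt{(1-2\beta_1)(1-2\beta_2)}/(1-\beta_1-\beta_2)$, whose expansion gives $1/[2(T-2)^2]$.

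Table 1 collects the results. For the Gaussian model, together with (21) and (24), it covers every sequence of temperatures with a limit in $(0,\infty)$.

| Temperature | Gaussian model ($T_*=\sqrt3$) | Exponential model ($T_*=2$) |
|---|---|---|
| $T<1$ | Eq. (19), from [7] | Eq. (19), from [7] |
| $T=1$ | $\frac4\pi A(1)\,n$ | $\frac14A(1)\,n^2$ |
| $1<T<T_*$ | $A\big(\frac{1+T^2}2\big)(1-T^{-2})^2\,n^2$ | $A(T)\,n^2$ |
| $T=T_*$ | $\frac{\pi^2-9}{9\sqrt{3\pi}}\,n^{3/2}$ | $n^2/24$ |
| $T>T_*$ | $n/T^2$ | $1/[2(T-2)^2]$ |

*Table 1. Leading behaviour of $\kappa_F$ at fixed temperature, with $T_c=1$ and $n=\log M\to\infty$.*

Sales and Bouchaud call a divergence of $\kappa_F$ with system size 'strong chaos', and expected it in the REM only at the transition [5]. Table 1 shows that it occurs on the whole interval $[T_c,2T_c]$ in their model, and at every $T\ge T_c$ in Derrida's. The observable susceptibility behaves differently. By (11), $\kappa_O\le Cys^2$, so it vanishes as a power of $M$ above $T_c$.

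In summary, the growth of the rejuvenation susceptibility of the REM, from just below $T_c$ up to $T_*$, is governed by the entropy alone, with an amplitude fixed by the local slope of the density of states. The integrals behind (15) show why. In a fraction of the samples of order $\overline Y$, one deep state carries a finite weight $w$. It raises $\log Z$ by $-\log(1-w)$ but lowers the entropy by about $w\overline S$. Entropy fluctuations are then $\overline S$ times larger than those of $\log Z$, and the mechanism of Fisher and Huse [3] decorrelates the free energies over a relative temperature shift of order $1/\overline S$. This is an effect of rare samples, and above $T_c$ the variance of the free energy is itself very small. Our proofs use the independence of the energies, and we do not know whether an analogue of (15) holds for correlated models of the same class, such as the $p$-spin glass.
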